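\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,times}

\newtheorem{satz}{Theorem}[section]
\newtheorem{definition}[satz]{Definition}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{koro}[satz]{Corollary}
\newtheorem{bemerkung}[satz]{Remark}
\newtheorem{notation}[satz]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}{\hfill$\blacksquare$\par\vspace{10pt}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{(#1):}\ }
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Universal Bounds for Large Fermionic Determinants from Gram--Schmidt Orthogonalization and the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and de Siqueira Pedra expressed determinants of discrete--time fermionic covariances through modular operators, for an arbitrary self--adjoint one--particle Hamiltonian. They then deduced from non--commutative H\"older inequalities that the universal determinant bound is $1$. We give short elementary proofs of both results in the same generality. The bound follows from Gram--Schmidt orthogonalization, a Schur complement and the maximum modulus principle in one variable. Its proof uses \emph{no} Fock space, quasi--free state or Wick formula. The representation follows from a finite--rank approximation that makes all modular operators \emph{bounded}.
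\end{abstract}

\tableofcontents

\section{Setup of the Problem}

In the tree expansion of a weakly interacting fermion system, each term contains an $N\times N$ determinant built from the free covariance. To sum the expansion one needs these determinants to grow at most exponentially in $N$. Bru and de Siqueira Pedra \cite{BP} found the best rate valid for all one--particle Hamiltonians, including those unbounded in both directions. Their main theorem \cite[Theorem 2.1]{BP} is a representation of the determinants in terms of modular operators, and the sharp estimate is the content of \cite[Corollaries 2.2--2.3]{BP}.

We prove these three statements again, by simpler means. The estimate turns out to be a fact about finite matrices that can be proven within the one--particle space. The representation, which we prove independently, reduces to the cyclicity of a trace.

Section \ref{s:cov} defines the covariance, and Section \ref{s:bounds} recalls the notion of determinant bound and compares our proof with earlier ones. The results are Theorems \ref{t:rep}--\ref{t:bound} and Corollary \ref{c:univ} of Section \ref{s:main}. The lemmata they rest on are proven in Section \ref{s:tech}.

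\begin{notation}\mbox{}\newline
Scalar products are antilinear in the first argument. Numbers also stand for multiples of the identity operator. $\mathbf{1}[\,\cdot\,]$ is $1$ if the condition in brackets holds and $0$ if not. Empty products and empty determinants equal $1$.
\end{notation}

\subsection{Antiperiodic Functions and Discrete--time Covariance}\label{s:cov}

We work in the setting of \cite{BP}.

\step{i} Let $\mathfrak{h}$ be a separable Hilbert space, $\beta>0$ and $n\in2\mathbb{N}$. The discrete torus $\mathbb{T}_n$ consists of the integer multiples of $n^{-1}\beta$ in $(-\beta,\beta]$, added modulo $2\beta$. Denote by $\ell^2_{\mathrm{ap}}(\mathbb{T}_n;\mathfrak{h})$ the Hilbert space of functions $f:\mathbb{T}_n\to\mathfrak{h}$ with $f(\alpha+\beta)=-f(\alpha)$. To $\varphi\in\mathfrak{h}$ we associate the function $\hat\varphi$ that vanishes outside $\{0,\beta\}$ and satisfies
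\[
\hat\varphi(0)=-\hat\varphi(\beta)\doteq\frac{n}{2\beta}\,\varphi\ .
\]

\step{ii} Let $H$ be any self--adjoint operator on $\mathfrak{h}$, and let $\hat H$ be its pointwise action on $\ell^2_{\mathrm{ap}}(\mathbb{T}_n;\mathfrak{h})$. The \emph{discrete--time covariance} is
\[
C_H\doteq-2(\partial+\hat H)^{-1}\ ,\qquad
\partial f(\alpha)\doteq\beta^{-1}n\left(f(\alpha+n^{-1}\beta)-f(\alpha)\right).
\]
It is a bounded operator. Indeed, $\partial+\hat H$ is the direct sum of the operators $H+\beta^{-1}n(\omega-1)$ with $\omega^n=-1$, and no such $\omega$ is real.

\subsection{Determinant Bounds and Earlier Proofs}\label{s:bounds}

Take $m,N\in\mathbb{N}$, a real symmetric $m\times m$ matrix $\mathfrak{M}\geq0$, a bounded measurable function $\kappa:\mathbb{R}\to[0,\infty)$ and parameters
\begin{equation}
\{(\alpha_q,\varphi_q,j_q)\}_{q=1}^{2N}\subset\left(\mathbb{T}_n\cap[0,\beta)\right)\times\mathfrak{h}\times\{1,\ldots,m\}\ .\label{e:par}
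\end{equation}
The object of study is the determinant of the $N\times N$ matrix
\begin{equation}
\mathbf{C}_{k,l}\doteq\mathfrak{M}_{j_k,j_{N+l}}\left\langle\varphi_{N+l},\big(C_H\kappa(\hat H)\hat\varphi_k\big)(\alpha_k-\alpha_{N+l})\right\rangle.\label{e:C}
\end{equation}
In applications, $\kappa$ is an energy cutoff and $\mathfrak{M}$ is the interpolation matrix of the tree expansion, see \cite{SW} and \cite[Section 1.3]{BP}.

\begin{definition}[Determinant bounds]\mbox{}\newline
Fix an orthonormal basis of $\mathfrak{h}$. We call $\gamma>0$ a determinant bound of $H$ and $\kappa$ if
\[
|\det\mathbf{C}|\leq\gamma^{2N}\prod_{q=1}^{2N}\mathfrak{M}_{j_q,j_q}^{1/2}
\]
for all $\beta,n,m,N,\mathfrak{M}$ and all parameters (\ref{e:par}) whose vectors $\varphi_q$ belong to this basis. The universal determinant bound $\mathfrak{x}$ is the supremum, over all $\mathfrak{h}$, all bases and all $H$, of the infimum of the determinant bounds of $H$ and $\kappa=1$.
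\end{definition}

The usual Gram inequality gives no bound uniform in $n$, because the covariance jumps at equal times. De Siqueira Pedra and Salmhofer \cite[Theorem 1.3]{dSPS} extended it to matrices with such jumps by means of chronological products on an exterior algebra. Splitting the covariance into several terms, they obtained the constant $2$. De Roeck and Salmhofer \cite[Appendix A]{dRS} carried this over to general self--adjoint $H$.

We know of three earlier arguments that reach the optimal constant $1$. Each first writes the determinant as a correlation function of a quasi--free state, using a Wick formula for arbitrarily ordered monomials \cite[Lemma 3.1]{BP}. They differ in how this function is estimated:

\begin{itemize}
\item The general proof of \cite{BP} uses Takesaki's theorem, analytic continuation of products of unbounded modular operators, and the H\"older inequalities of Araki and Masuda \cite{AM}.
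\item For finite dimensional $\mathfrak{h}$, \cite[Section 2.5]{BP} uses H\"older inequalities for Schatten norms on the Fock space.
\item For bounded $H$ and continuous times, Aza, Bru and de Siqueira Pedra \cite[Section 2.2]{ABP} use a several--variable form of the three--line theorem to move the times to the vertices of a simplex. There they apply the KMS property and the $C^*$--norm of the CAR algebra.
\end{itemize}

The last argument is the closest to ours, and the idea of moving the times to the vertices by analyticity comes from it. What we add is that the many--body part common to all three proofs can be dropped. At a vertex, the matrix is a Schur complement in a \emph{single} truncated Gram matrix, and column operations bound the latter with constant $1$. No splitting is needed, so the factor $2$ does not arise. Moreover, by maximizing over the vectors together with the times, we need only the ordinary maximum modulus principle.

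\section{Main Results}\label{s:main}

Two reductions are shared by both theorems:

\begin{itemize}
\item[(a)] The matrix $\mathbf{C}$ is written in terms of continuous functions of one operator $S$ with $0\leq S\leq1$ (Section \ref{s:ordered}). After this, the unboundedness of $H$ plays no role.
\item[(b)] The operator $S$ is approximated by finite--rank perturbations of $1/2$ (Section \ref{s:approx}).
\end{itemize}

\noindent Throughout, $\mathfrak{h},H,\beta,n$ and $\mathfrak{M}$ are fixed as above. We exclude the trivial case $\mathfrak{M}=0$.

\subsection{Time--Ordered Matrices Associated with the Covariance}\label{s:ordered}

\step{i} Let $S$ be an operator on a separable Hilbert space $\cH$ with $0\leq S\leq1$, and set
\[
G_S(t)\doteq S^t(1-S)^{1-t}\ ,\qquad t\in[0,1]\ ,
\]
where $0^0\doteq1$. For a permutation $\pi$ of $\{1,\ldots,2N\}$, we think of $\pi(q)$ as the position of the index $q$ and define
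\begin{align*}
\chi^\pi_{k,l}&\doteq\mathbf{1}[\pi(k)>\pi(N+l)]\ ,\qquad k,l\in\{1,\ldots,N\}\ ,\\
\Sigma_\pi&\doteq\{t\in[0,1]^{2N}:t_{\pi^{-1}(1)}\leq\cdots\leq t_{\pi^{-1}(2N)}\}\ .
\end{align*}
For $t\in\Sigma_\pi$ and $\Psi\in\cH^{2N}$, the \emph{time--ordered matrix} $A^\pi_S(t,\Psi)$ has entries
\begin{equation}
A^\pi_S(t,\Psi)_{k,l}\doteq
\begin{cases}
\langle\Psi_{N+l},G_S(1+t_k-t_{N+l})\Psi_k\rangle&\text{if }\chi^\pi_{k,l}=0\ ,\\
-\langle\Psi_{N+l},G_S(t_k-t_{N+l})\Psi_k\rangle&\text{if }\chi^\pi_{k,l}=1\ .
\end{cases}\label{e:A}
\end{equation}
If $\mathrm{spec}(S)\subset(0,1)$, then $R\doteq S(1-S)^{-1}$ is positive, bounded and invertible. Since $G_S(t)=R^t(1-S)=R^{t-1}S$, in this case
\begin{equation}
A^\pi_S(t,\Psi)_{k,l}=\left\langle\Psi_{N+l},R^{t_k-t_{N+l}}(S-\chi^\pi_{k,l})\Psi_k\right\rangle.\label{e:AR}
\end{equation}

\step{ii} We now compute the covariance. Let $B\doteq1-n^{-1}\beta H$ and $f_j\doteq(C_H\hat\varphi)(jn^{-1}\beta)$. The definition of $C_H$ says that $f_{j+1}=Bf_j$ for $1\leq j<n$ and $f_1+Bf_n=-\varphi$. The solution is
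\begin{equation}
f_j=-f_{j-n}=-\frac{B^{j-1}}{1+B^n}\,\varphi\ ,\qquad j\in\{1,\ldots,n\}\ .\label{e:f}
\end{equation}
These vectors lie in the domain of $H$, because $n$ is even and so $b\mapsto b^j/(1+b^n)$ is bounded on $\mathbb{R}$ for $0\leq j\leq n$.

\step{iii} Let $\mathbb{M}$ be the Hilbert space spanned by vectors $\mathfrak{e}_1,\ldots,\mathfrak{e}_m$ with $\langle\mathfrak{e}_i,\mathfrak{e}_j\rangle=\mathfrak{M}_{i,j}$. With the convention $\mathrm{sgn}(0)\doteq1$, put
\begin{equation}
\cH\doteq\mathfrak{h}\otimes\mathbb{M}\ ,\qquad S\doteq\frac{B^n}{1+B^n}\otimes1\ ,\qquad\mathrm{E}\doteq\mathrm{sgn}(B)\ .\label{e:S}
\end{equation}
Then $\mathrm{E}=\mathrm{E}^*=\mathrm{E}^{-1}$ and, by the spectral theorem,
\begin{equation}
\frac{B^r}{1+B^n}\otimes1=(\mathrm{E}^r\otimes1)\,G_S(r/n)\ ,\qquad r\in\{0,\ldots,n\}\ .\label{e:BG}
\end{equation}
Given parameters (\ref{e:par}), define
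\begin{equation}
t_q\doteq\beta^{-1}\alpha_q+n^{-1}\mathbf{1}[q>N]\ ,\qquad
\Psi_q\doteq\big(\mathrm{E}^{nt_q}\sqrt{\kappa(H)}\,\varphi_q\big)\otimes\mathfrak{e}_{j_q}\ .\label{e:tPsi}
\end{equation}
Note that $t_q\in[0,1]$ and $nt_q\in\mathbb{Z}$. In \cite{BP}, $\beta t_q$ is denoted by $\tilde\alpha_q$.

Call $\pi$ \emph{admissible} if $\alpha_{\pi^{-1}(q)}$ and $t_{\pi^{-1}(q)}$ are both non--decreasing in $q$. One gets such a permutation by sorting the indices according to $\alpha_q$ and, in case of a tie, according to $q$. As $\alpha_k\leq\alpha_{N+l}$ implies $t_k<t_{N+l}$, every admissible $\pi$ satisfies
\[
\chi^\pi_{k,l}=\mathbf{1}[\alpha_k>\alpha_{N+l}]\ .
\]
Finally, if $\alpha_k-\alpha_{N+l}=jn^{-1}\beta$, then $|j|<n$ and $j-1=n(t_k-t_{N+l})$. Inserting (\ref{e:f}) and (\ref{e:BG}) into (\ref{e:C}) therefore gives
\begin{equation}
\mathbf{C}=A^\pi_S(t,\Psi)\qquad\text{for every admissible }\pi\ .\label{e:CA}
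\end{equation}

\subsection{Finite--Rank Approximations}\label{s:approx}

Choose finite--rank orthogonal projections $P_\nu$ on $\cH$, $\nu>0$, that converge strongly to $1$ as $\nu\to\infty$, and set
\begin{equation}
S_\nu\doteq\frac12+\frac{\nu}{1+\nu}\,P_\nu\Big(S-\frac12\Big)P_\nu\ .\label{e:Snu}
\end{equation}
Then $\mathrm{spec}(S_\nu)\subset(0,1)$, and $S_\nu\to S$ strongly. For fixed $t\in[0,1]$, the function $s\mapsto s^t(1-s)^{1-t}$ is a uniform limit of polynomials on $[0,1]$. Hence $G_{S_\nu}(t)\to G_S(t)$ strongly, and (\ref{e:CA}) yields
\begin{equation}
\det\mathbf{C}=\lim_{\nu\to\infty}\det A^\pi_{S_\nu}(t,\Psi)\ .\label{e:lim}
\end{equation}

\subsection{Representation of Determinants and Universal Bounds}

We denote by $\CAR(\cH)$ the unital $C^*$--algebra generated by elements $a(\Phi)$, antilinear in $\Phi\in\cH$, which anticommute with each other and satisfy
\[
a^+(\Phi_1)a(\Phi_2)+a(\Phi_2)a^+(\Phi_1)=\langle\Phi_2,\Phi_1\rangle\ ,\qquad a^+(\Phi)\doteq a(\Phi)^*\ .
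\]
If $\eta$ is a cyclic and separating vector for a von Neumann algebra $\mathcal{X}$, the \emph{modular operator} $\Delta$ of $(\mathcal{X},\eta)$ is defined by the polar decomposition $J\Delta^{1/2}$ of the closure of the map $x\eta\mapsto x^*\eta$, $x\in\mathcal{X}$. Let $\varepsilon_\pi$ be the sign of the rearrangement
\begin{equation}
(1,\ldots,N,2N,\ldots,N+1)\longmapsto(\pi^{-1}(1),\ldots,\pi^{-1}(2N))\ .\label{e:sign}
\end{equation}

\begin{satz}[Modular representation of the determinants]\label{t:rep}\mbox{}\newline
Let $H$ be any self--adjoint operator on a separable Hilbert space $\mathfrak{h}$, and fix $\beta>0$, $n\in2\mathbb{N}$ and a non--zero real matrix $\mathfrak{M}\geq0$. There exist a von Neumann algebra $\mathcal{X}$ on a Hilbert space $\mathfrak{H}$, a $*$--homomorphism $\varkappa:\CAR(\mathfrak{h}\otimes\mathbb{M})\to\mathcal{X}$, and cyclic and separating unit vectors $\eta_\nu$, $\nu>0$, with bounded and boundedly invertible modular operators $\Delta_\nu$, such that the following holds.

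Take any bounded measurable $\kappa\geq0$, any parameters (\ref{e:par}) and any admissible $\pi$. With $t,\Psi$ as in (\ref{e:tPsi}), set $s_q\doteq t_{\pi^{-1}(q)}$, $\vartheta_q\doteq s_q-s_{q-1}$ for $q\geq2$, and
\[
x_q\doteq
\begin{cases}
\varkappa\big(a^+(\Psi_{\pi^{-1}(q)})\big)&\text{if }\pi^{-1}(q)\leq N\ ,\\
\varkappa\big(a(\Psi_{\pi^{-1}(q)})\big)&\text{if }\pi^{-1}(q)>N\ .
\end{cases}
\]
Then, for every $p\in\{1,\ldots,2N+1\}$,
\[
\det\mathbf{C}=\varepsilon_\pi\lim_{\nu\to\infty}\langle\xi^-_\nu,\xi^+_\nu\rangle\ ,
\]
where
\begin{align*}
\xi^-_\nu&\doteq\Delta_\nu^{\frac12-s_{p-1}}x_{p-1}^*\Delta_\nu^{\vartheta_{p-1}}\cdots x_2^*\Delta_\nu^{\vartheta_2}x_1^*\eta_\nu\ ,\\
\xi^+_\nu&\doteq\Delta_\nu^{s_p-\frac12}x_p\Delta_\nu^{\vartheta_{p+1}}x_{p+1}\cdots\Delta_\nu^{\vartheta_{2N}}x_{2N}\eta_\nu\ .
\end{align*}
Here $\xi^-_\nu\doteq\eta_\nu$ if $p=1$, and $\xi^+_\nu\doteq\eta_\nu$ if $p=2N+1$.
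\end{satz}

\begin{proof}
Section \ref{s:mod} constructs $\mathfrak{H},\mathcal{X},\varkappa$ from $\cH$, and $\eta_\nu$ from $S_\nu$. None of these depends on $\kappa$ or on the parameters (\ref{e:par}). Equation (\ref{e:final}) states that $\det A^\pi_{S_\nu}(t,\Psi)=\varepsilon_\pi\langle\xi^-_\nu,\xi^+_\nu\rangle$ for each $\nu$. Now apply (\ref{e:lim}).
\end{proof}

\begin{bemerkung}[Comparison with the original statement]\mbox{}\newline
\cite[Theorem 2.1]{BP} is the case where $p$ is the first position with $s_p\geq1/2$. That theorem asserts the existence of triples $(\mathcal{X}_\nu,\varkappa_\nu,\eta_\nu)$. Ours differ from those built in its proof, and our first two components do not depend on $\nu$.

The sign written $(-1)^\pi$ there has to be read relative to the order on the left of (\ref{e:sign}), which is the order used in \cite[Corollary 3.3]{BP}. That is, it must be $\varepsilon_\pi=(-1)^{N(N-1)/2}\,\mathrm{sign}(\pi)$. For example, let $N=n=2$, $H=0$, $\kappa=1$, $\mathfrak{M}=(1)$, all $\alpha_q=0$, $\pi=\mathrm{id}$ and $p=3$, with unit vectors $\varphi_1=\varphi_3\perp\varphi_2=\varphi_4$. Then $\det\mathbf{C}=1/4$, whereas $\xi^-_\nu=-\Delta_\nu^{1/2}\xi^+_\nu$ gives $\langle\xi^-_\nu,\xi^+_\nu\rangle\leq0$ for any choice of triples.
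\end{bemerkung}

The next two statements are \cite[Corollaries 2.2--2.3]{BP}. Their proofs do not use Theorem \ref{t:rep}.

\begin{satz}[Determinant bounds]\label{t:bound}\mbox{}\newline
For every self--adjoint $H$ on a separable Hilbert space, all $\beta>0$, $n\in2\mathbb{N}$, real $\mathfrak{M}\geq0$, bounded measurable $\kappa\geq0$ and all parameters (\ref{e:par}),
\[
|\det\mathbf{C}|\leq\prod_{q=1}^{2N}\big\|\sqrt{\kappa(H)}\,\varphi_q\big\|\,\mathfrak{M}_{j_q,j_q}^{1/2}\ .
\]
\end{satz}

\begin{proof}
By (\ref{e:tPsi}), the right--hand side is $\prod_q\|\Psi_q\|$. The range of $P_\nu$ and the vectors $\Psi_q$ span a finite dimensional subspace, which is invariant under $S_\nu$ by (\ref{e:Snu}). Lemma \ref{l:time}, applied in this subspace, gives $|\det A^\pi_{S_\nu}(t,\Psi)|\leq\prod_q\|\Psi_q\|$. Now apply (\ref{e:lim}).
\end{proof}

\begin{koro}[Universal determinant bound]\label{c:univ}\mbox{}\newline
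One has $\mathfrak{x}=1$.
\end{koro}

\begin{proof}
Theorem \ref{t:bound} gives $\mathfrak{x}\leq1$. For the converse, take $\mathfrak{h}=\mathbb{C}$, $H=1$ and $\beta=n=2$, so that $B=0$. Let $N=1$, $\mathfrak{M}=(1)$, $\kappa=1$, $\varphi_1=\varphi_2=1$, $\alpha_1=1$ and $\alpha_2=0$. Then $\det\mathbf{C}=f_1=-1$ by (\ref{e:f}), so every determinant bound of this $H$ is at least $1$.
\end{proof}

\begin{bemerkung}[Continuous times]\mbox{}\newline
The proof of Theorem \ref{t:bound} bounds $\det A^\pi_S(t,\Psi)$ for any $0\leq S\leq1$ and any $t\in\Sigma_\pi$. For $S=(1+\mathrm{e}^{\beta H})^{-1}$ one has $G_S(t)=\mathrm{e}^{(1-t)\beta H}(1+\mathrm{e}^{\beta H})^{-1}$. So the same proof gives the constant $1$ for the continuous--time covariance of \cite{dSPS,dRS,ABP}, for every self--adjoint $H$.
\end{bemerkung}

\section{Technical Proofs}\label{s:tech}

Sections \ref{s:gram}--\ref{s:max} complete the proof of Theorem \ref{t:bound}. Section \ref{s:mod} is needed only for Theorem \ref{t:rep}.

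\subsection{Truncated Gram Matrices and Schur Complements}\label{s:gram}

The first inequality is the basic case of \cite[Theorem 1.3]{dSPS}. We prove it directly by column operations. (Row and column operations were used for a different purpose, the spatial decay of fermionic correlations, in \cite{SiW}.)

\begin{lemma}[Truncated Gram matrices]\label{l:gram}\mbox{}\newline
For vectors $u_1,\ldots,u_N,v_1,\ldots,v_N$ of a Hilbert space and any $c_1,\ldots,c_N\in\{0,\ldots,N\}$,
\[
\left|\det\big[\mathbf{1}[l\leq c_k]\langle v_l,u_k\rangle\big]_{k,l=1}^N\right|\leq\prod_{k=1}^N\|u_k\|\,\|v_k\|\ .
\]
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. Permute the rows so that $c\doteq c_1$ is the smallest of the $c_k$. If $c=0$, the first row vanishes.

Let $c\geq1$. The first $c$ columns are not truncated, so linear operations on $v_1,\ldots,v_c$ are column operations. If these vectors are linearly dependent, the determinant vanishes. If not, orthogonalizing them by the Gram--Schmidt procedure preserves the determinant and does not increase their norms. By homogeneity we may thus assume that they are orthonormal.

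Passing to another orthonormal basis of their span preserves the modulus of the determinant. So we may also assume that $v_2,\ldots,v_c$ are orthogonal to $u_1$. The first row is now $(\langle v_1,u_1\rangle,0,\ldots,0)$. Deleting it and the first column leaves a matrix of the same kind, with row lengths $c_k-1$, and the induction hypothesis applies.
\end{proof}

The next lemma inserts an operator $S$ at no cost. It uses the usual dilation of a positive contraction to a projection, familiar from the Araki--Wyss construction \cite{AW}.

\begin{lemma}[Determinant bound at equal times]\label{l:static}\mbox{}\newline
Let $\dim\cH<\infty$ and $0\leq S\leq1$. For every permutation $\pi$ of $2N$ elements and all $\Psi\in\cH^{2N}$,
\[
\left|\det\big[\langle\Psi_{N+l},(S-\chi^\pi_{k,l})\Psi_k\rangle\big]_{k,l=1}^N\right|\leq\prod_{q=1}^{2N}\|\Psi_q\|\ .
\]
\end{lemma}

\begin{proof}
Relabel the columns so that $\pi(N+1)<\cdots<\pi(2N)$. Then $\chi^\pi_{k,l}=\mathbf{1}[l\leq c_k]$ for suitable $c_k\in\{0,\ldots,N\}$. Let $e_1,\ldots,e_d$ be an orthonormal basis of $\cH$ and consider, in $\cH\oplus\cH$, the vectors
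\[
u_k\doteq\Psi_k\oplus0\ ,\qquad v_l\doteq\Psi_{N+l}\oplus0\ ,\qquad w_i\doteq S^{1/2}e_i\oplus(1-S)^{1/2}e_i\ .
\]
The $w_i$ are orthonormal, and $\sum_i\langle v_l,w_i\rangle\langle w_i,u_k\rangle=\langle\Psi_{N+l},S\Psi_k\rangle$. Taking the Schur complement of the upper left block, which is the identity, we get
\[
\det\begin{pmatrix}
[\langle w_j,w_i\rangle]_{i,j}&[\langle v_l,w_i\rangle]_{i,l}\\[3pt]
[\langle w_j,u_k\rangle]_{k,j}&[\chi^\pi_{k,l}\langle v_l,u_k\rangle]_{k,l}
\end{pmatrix}
=\det\big[\langle\Psi_{N+l},(\chi^\pi_{k,l}-S)\Psi_k\rangle\big]_{k,l}\ .
\]
The block matrix is a truncated Gram matrix: its first $d$ rows have length $d+N$, and row $d+k$ has length $d+c_k$. Since $\|w_i\|=1$, Lemma \ref{l:gram} gives the assertion.
\end{proof}

\subsection{Elimination of the Times by the Maximum Principle}\label{s:max}

\begin{lemma}[Determinant bound at arbitrary times]\label{l:time}\mbox{}\newline
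Let $\dim\cH<\infty$ and let $S=S^*$ have spectrum in $(0,1)$. For every permutation $\pi$ of $2N$ elements, all $t\in\Sigma_\pi$ and $\Psi\in\cH^{2N}$,
\[
|\det A^\pi_S(t,\Psi)|\leq\prod_{q=1}^{2N}\|\Psi_q\|\ .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the maximum of $|\det A^\pi_S(t,\Psi)|$ over the compact set where $t\in\Sigma_\pi$ and all $\Psi_q$ are unit vectors. By homogeneity, it suffices to show that $\mu\leq1$. Choose a maximizer $(t,\Psi)$ for which the set $\{t_1,\ldots,t_{2N}\}\cap(0,1)$ has as few elements as possible.

Suppose that this set contains a point $\tau$. Let $\tau_-<\tau<\tau_+$ be its nearest neighbors in $\{0,1,t_1,\ldots,t_{2N}\}$. For $z\in\mathbb{C}$, let $t(z)$ be obtained from $t$ by replacing every coordinate equal to $\tau$ with $z$. The function
\[
F(z)\doteq\det\left[\left\langle\Psi_{N+l},R^{t_k(z)-t_{N+l}(z)}(S-\chi^\pi_{k,l})\Psi_k\right\rangle\right]_{k,l=1}^N
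\]
is entire. If $x\in[\tau_-,\tau_+]$ and $y\in\mathbb{R}$, then $t(x)\in\Sigma_\pi$ and, by (\ref{e:AR}),
\[
F(x+iy)=\det A^\pi_S(t(x),\Psi^y)\ ,\qquad\Psi^y_q\doteq R^{iy\mathbf{1}[t_q=\tau]}\Psi_q\ .
\]
Because $R^{iy}$ is unitary, $|F|\leq\mu=|F(\tau)|$ on this strip. By the maximum modulus principle, $F$ is constant. Hence $(t(\tau_-),\Psi)$ is a maximizer with fewer distinct times in $(0,1)$, a contradiction.

Thus all $t_q$ belong to $\{0,1\}$. In the order given by $\pi$, the indices with $t_q=1$ form a final block. Let $\pi'$ be the order obtained by moving this block to the front, and put $\Psi'_q\doteq(-1)^{t_q}\Psi_q$. We claim that
\[
A^\pi_S(t,\Psi)_{k,l}=\langle\Psi'_{N+l},(S-\chi^{\pi'}_{k,l})\Psi'_k\rangle\ .
\]
For $t_k=t_{N+l}$ this is (\ref{e:AR}). For $(t_k,t_{N+l})=(0,1)$ we have $\chi^\pi_{k,l}=0$ and $\chi^{\pi'}_{k,l}=1$, and the claim follows from $R^{-1}S=-(S-1)$. For $(t_k,t_{N+l})=(1,0)$ we have $\chi^\pi_{k,l}=1$ and $\chi^{\pi'}_{k,l}=0$, and it follows from $R(S-1)=-S$. Lemma \ref{l:static} now gives $\mu\leq1$.
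\end{proof}

\subsection{Determinants and Bounded Modular Operators}\label{s:mod}

Because $S_\nu-1/2$ has finite rank, the computation with density matrices done in \cite[Section 2.5]{BP} for finite dimensional $\mathfrak{h}$ can be made in any dimension. We fix $\nu$ and write $R\doteq S_\nu(1-S_\nu)^{-1}$.

\step{i} A $d$--dimensional subspace of $\cH$ generates a subalgebra of $\CAR(\cH)$ isomorphic to the algebra of $2^d\times2^d$ matrices \cite[Theorem 5.2.5]{BR}. The union of these subalgebras is dense. Their normalized traces are compatible, by uniqueness, and so define a tracial state $\tr$ on $\CAR(\cH)$.

The operator $\ln R$ has finite rank. Let $e_1,\ldots,e_d$ be an orthonormal basis of its range made of eigenvectors, with eigenvalues $\lambda_i$, and put
\[
K\doteq\sum_{i=1}^d\lambda_i\,a^+(e_i)a(e_i)\ ,\qquad D\doteq\frac{\mathrm{e}^K}{\tr(\mathrm{e}^K)}\in\CAR(\cH)\ .
\]
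The anticommutation relations give $Ka^+(\Phi)-a^+(\Phi)K=a^+((\ln R)\Phi)$. Therefore,
\begin{equation}
D^sa^+(\Phi)D^{-s}=a^+(R^s\Phi)\ ,\qquad D^sa(\Phi)D^{-s}=a(R^{-s}\Phi)\ ,\qquad s\in\mathbb{R}\ .\label{e:D}
\end{equation}

\step{ii} We need the thermal Wick formula, which we prove by Gaudin's method \cite{G}.

\begin{lemma}[Wick formula]\label{l:wick}\mbox{}\newline
For $\Phi\in\cH^{2N}$, let $y_q\doteq a^+(\Phi_q)$ if $q\leq N$ and $y_q\doteq a(\Phi_q)$ if $q>N$. For every permutation $\pi$ of $2N$ elements,
\[
\det\big[\langle\Phi_{N+l},(S_\nu-\chi^\pi_{k,l})\Phi_k\rangle\big]_{k,l=1}^N=\varepsilon_\pi\tr\big(D\,y_{\pi^{-1}(1)}\cdots y_{\pi^{-1}(2N)}\big)\ .
\]
\end{lemma}

\begin{proof}
For $N=0$ both sides are $1$. For $N\geq1$, let $W\doteq y_{\pi^{-1}(1)}\cdots y_{\pi^{-1}(2N)}$. Let $W_0$ be this product without $y_1$, and $W_l$ the product without $y_1$ and $y_{N+l}$. Write
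\[
y_1=a^+(S_\nu\Phi_1)+a^+((1-S_\nu)\Phi_1)\ .
\]
Anticommute the first summand to the right end of $W$ and the second to the left end. This gives
\begin{align*}
W={}&(-1)^{\pi(1)}\big(W_0\,a^+(S_\nu\Phi_1)-a^+((1-S_\nu)\Phi_1)\,W_0\big)\\
&+\sum_{l=1}^N\sigma_l\,\langle\Phi_{N+l},(S_\nu-\chi^\pi_{1,l})\Phi_1\rangle\,W_l\ ,
\end{align*}
where $\sigma_l\doteq(-1)^{\pi(1)+\pi(N+l)+1+\chi^\pi_{1,l}}$. By (\ref{e:D}), $a^+(S_\nu\Phi_1)D=Da^+((1-S_\nu)\Phi_1)$. So, by cyclicity, the first line does not contribute to $\tr(DW)$.

The number $\sigma_l$ is the sign of moving $y_1,y_{N+l}$, in this order, to the first two places of $W$. In the sequence on the left of (\ref{e:sign}), the same move has sign $(-1)^{l+1}$. Hence $\varepsilon_\pi\sigma_l=(-1)^{l+1}\varepsilon_l$, where $\varepsilon_l$ is the sign of (\ref{e:sign}) with the indices $1$ and $N+l$ deleted. We obtain
\[
\varepsilon_\pi\tr(DW)=\sum_{l=1}^N(-1)^{l+1}\langle\Phi_{N+l},(S_\nu-\chi^\pi_{1,l})\Phi_1\rangle\;\varepsilon_l\tr(DW_l)\ .
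\]
By induction, this is the expansion of the determinant along its first row.
\end{proof}

\step{iii} Let $(\mathfrak{H},\varkappa,\Omega)$ be the cyclic representation of $\tr$, and $\mathcal{X}\doteq\varkappa(\CAR(\cH))''$. Write $[X]\doteq\varkappa(X)\Omega$, so that $\langle[X],[Y]\rangle=\tr(X^*Y)$. Since $\tr$ is tracial, $J[X]\doteq[X^*]$ extends to an antiunitary involution. The bounded operator $J\varkappa(Y^*)J$ is the right multiplication $[X]\mapsto[XY]$, and thus commutes with $\mathcal{X}$. Set
\[
\eta_\nu\doteq[D^{1/2}]\ ,\qquad\Delta_\nu\doteq\varkappa(D)\,J\varkappa(D^{-1})J\ .
\]
As $D$ is invertible, the unit vector $\eta_\nu$ is cyclic for both the left and the right multiplications. It is therefore cyclic and separating for $\mathcal{X}$. The operator $\Delta_\nu$ is a product of two commuting, positive, bounded and invertible operators, and
\begin{equation}
\Delta_\nu^s[X]=[D^sXD^{-s}]\ ,\qquad s\in\mathbb{R}\ .\label{e:Delta}
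\end{equation}
In particular, for $x=\varkappa(X)$,
\[
J\Delta_\nu^{1/2}x\eta_\nu=J[D^{1/2}X]=[X^*D^{1/2}]=x^*\eta_\nu\ .
\]
Since $J\Delta_\nu^{1/2}$ is bounded, the identity $J\Delta_\nu^{1/2}x\eta_\nu=x^*\eta_\nu$ extends to all $x\in\mathcal{X}$ by weak continuity. So $\Delta_\nu$ is the modular operator of $(\mathcal{X},\eta_\nu)$.

\step{iv} Take the data of Theorem \ref{t:rep}, and apply Lemma \ref{l:wick} to
\[
\Phi_k\doteq R^{t_k}\Psi_k\ ,\qquad\Phi_{N+l}\doteq R^{-t_{N+l}}\Psi_{N+l}\ ,\qquad k,l\in\{1,\ldots,N\}\ .
\]
By (\ref{e:AR}), the matrix in that lemma is then $A^\pi_{S_\nu}(t,\Psi)$. Let $b_q$ be the creation or annihilation operator that defines $x_q=\varkappa(b_q)$. By (\ref{e:D}),
\[
Y_q\doteq y_{\pi^{-1}(q)}=D^{s_q}b_qD^{-s_q}\ .
\]
Using (\ref{e:Delta}) and adding up the exponents on the right, we find
\begin{align*}
\xi^-_\nu&=\big[D^{\frac12-s_{p-1}}b_{p-1}^*D^{\vartheta_{p-1}}\cdots D^{\vartheta_2}b_1^*D^{s_1}\big]=\big[(Y_1\cdots Y_{p-1}D^{\frac12})^*\big]\ ,\\
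\xi^+_\nu&=\big[D^{s_p-\frac12}b_pD^{\vartheta_{p+1}}\cdots D^{\vartheta_{2N}}b_{2N}D^{1-s_{2N}}\big]=\big[D^{-\frac12}Y_p\cdots Y_{2N}D\big]\ .
\end{align*}
The last expressions are also correct for $p=1$ and $p=2N+1$, where the empty product gives $\eta_\nu$. Consequently, by Lemma \ref{l:wick},
\begin{equation}
\langle\xi^-_\nu,\xi^+_\nu\rangle=\tr(Y_1\cdots Y_{2N}D)=\varepsilon_\pi\det A^\pi_{S_\nu}(t,\Psi)\ .\label{e:final}
\end{equation}
This is the identity used in the proof of Theorem \ref{t:rep}.

\end{document}
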